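\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\parskip=\medskipamount

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\s}{\sigma}
\newcommand{\inp}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\DHa}{DHa}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{introthm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Hall algebra of the disk]{The Hall algebra of the disk by ordering chords}
\author{Claude}
\date{Autonomous unpublished manuscript}

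\begin{abstract}
Cooper and Samuelson found generators and relations for the derived Hall
algebra of the Fukaya category of a disk with $m$ marked intervals. We give a
short proof of their theorem which uses neither quantum groups nor quiver
representations. A chord can be written in terms of the boundary arcs on
either side of it, and this is enough to put every word into a normal form.
We then recover the gluing theorem for disks and the graded HOMFLY-PT skein
relation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{introsec}
The presentation of the Hall algebra of a disk in \cite{CS20} is symmetric
under rotation. The original proof gives up this symmetry in order to use a
quiver, and most of its length is spent getting the symmetry back. In this
paper we keep the symmetry throughout.

\subsection{Hall algebras}
Ringel identified the Hall algebra of a Dynkin quiver with half of a quantum
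group \cite{Rin90}. To\"en extended Hall algebras to derived categories and,
in the hereditary case, presented the result in terms of copies of the
ordinary Hall algebra \cite{Toe06}; see also \cite{XX08}. From these two
theorems Hernandez and Leclerc deduced a presentation of the derived Hall
algebra of a Dynkin quiver \cite[Prop.~8.1]{HL15}. Recent presentations for
graded quivers and one-cycle gentle algebras also start from the quantum
Serre presentation of an ordinary Hall algebra \cite{CY26,Liu26}.

\subsection{Fukaya categories}
A graded marked surface has a Fukaya category generated by arcs
\cite{HKK17}. For the disk with $m$ marked intervals, omitting one boundary
arc gives an equivalence with the derived category of the $A_{m-1}$-quiver.
Cooper and Samuelson prove their theorem by combining this equivalence with
\cite{HL15}. They establish several families of identities among iterated
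$q$-commutators \cite[\S3]{CS20} and use them to construct homomorphisms in
both directions between the two presentations \cite[\S5.2]{CS20}. Their work
on annuli also rests on \cite{HL15}, see \cite{CS19}. Haiden has described
the Hall algebra of the disk in a different way, as a Legendrian skein
algebra, by means of curved $A_\infty$-categories \cite{Hai21}.

\subsection{Statements of results}\label{resultsec}
Fix a finite field $\FF$, and set $q=\sqrt{|\FF|}$ and $K=\mathbb{Q}(q)$. We
write $[x,y]_\lambda=xy-\lambda yx$ and
$[y_r,\ldots,y_1]_q=[y_r,[y_{r-1},\ldots,y_1]_q]_q$, with $[y_1]_q=y_1$.

Let $\Lambda_m=\{E_i\}_{i\in\ZZ/m}$ be the boundary arcs of a disk with
$m\geq3$ marked intervals. Their gradings are recorded by {\em foliation
data}, a function $h:\ZZ/m\to\ZZ$ with $\sum_i h(i)=m-2$. Define integers
$\inp{a}$, for all $a\in\ZZ$, and $\tau^i\inp{j}$ by
\[
\inp{1}=0,\qquad \inp{a+1}=\inp{a}+1-h(a),\qquad
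\tau^i\inp{j}=\inp{i+j}-\inp{i+1}.
\]
The following is Theorem 5.16 of \cite{CS20}.

\begin{introthm}[\ref{mainthm}]
For all $m\geq 3$ and all foliation data $h$, the derived Hall algebra of
$D^\pi\F(D^2,\Lambda_m)$ has a presentation with one generator $E_{i,n}$ for
each suspension of each boundary arc. The relations are the following,
together with their translates under $\s:E_{i,n}\mapsto E_{i,n+1}$.
\begin{description}
\item[(R1)] Self-extension:
\[
[E_{i,0},E_{i,k}]_{q^{2(-1)^k}}=\delta_{k,1}\frac{q^{-1}}{q^2-1}
\quad\text{for } k\geq1.
\]
\item[(R2)] Adjacent commutativity and convolution:
\begin{gather*}
[E_{i+1,k},E_{i,h(i)}]_{q^{(-1)^{k+1}}}=0\quad\text{for } k>1,\\
[E_{i+1,k},E_{i,h(i)}]_{q^{(-1)^{k}}}=0\quad\text{for } k<1,\\
E_{i,h(i)}=[E_{i+m-1,\tau^i\inp{m-1}},\ldots,E_{i+1,\tau^i\inp{1}}]_q.
\end{gather*}
\item[(R3)] Far-commutativity:
\[
[E_{i,0},E_{j,k}]_1=0\quad\text{for } k\in\ZZ
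\text{ and } i-j\not\equiv0,\pm1\pmod m.
\]
\end{description}
\end{introthm}

With To\"en's structure constants, the generator $E_{i,n}$ is {\em minus} the
class of $E_i[n]$. Remark \ref{convrmk} compares our normalizations with
those of \cite{CS20}.

Here is the idea of the proof. Almost every relation says that two generators
commute up to a power of $q$. This property passes to brackets of generators
without any computation. A chord is the bracket of the boundary arcs on one
side of it, and also of those on the other side. So a boundary arc can be
moved past a chord by expanding the chord on the side which does not contain
that arc. It follows that ordered products of chords span the algebra defined
by the relations. In the Hall algebra these products become multiples of
distinct basis vectors, which gives injectivity. The image is then a
subalgebra spanned by basis vectors. The corresponding objects must be closed
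under extensions, which gives surjectivity.

Beyond the definitions, the proof takes three facts from the literature: the
associativity of the Hall product, the Krull--Schmidt theorem, and the
description of one side of a polygon as a twisted complex of the others. It
does not use the theorems of Gabriel and Ringel, or the presentations of
To\"en and of Hernandez and Leclerc. It needs no Serre relation, no Jacobi
identity and no relation between crossing chords.

Several ingredients have earlier sources. Lemma \ref{twosides} is the cyclic
convolution lemma \cite[Lem.~5.15]{CS20}, which we reprove by essentially the
same induction. The two rules in \S\ref{rulesec} are also used in
\cite{CS20}. Ordering indecomposable objects so that their Hall products
split is Ringel's method \cite{Rin96}, and matching a spanning set with such
a basis is a standard way to verify a presentation; compare
\cite[Appendix~I]{CS20}. Our labelling of chords by intervals of integers is
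the usual one for the Auslander--Reiten quiver $\ZZ A_{m-1}$ \cite{Hap88},
and it parallels the segments of Kang, Kashiwara and Kim \cite{KKK18}. PBW
bases of the Hernandez--Leclerc algebras are known, see \cite{OP24}. The
contribution of this paper is the direct passage from (R1)--(R3) to such a
basis.

\subsection{Organization}
Section \ref{hallsec} computes Hall products of two exceptional objects.
Section \ref{relsec} shows that ordered products of chords span. Section
\ref{fuksec} introduces the corresponding objects of the Fukaya category, and
\S\ref{isosec} completes the proof. The remaining parts are applications:
\S\ref{gluesec} treats arbitrary arc systems on the disk and Section
\ref{skeinsec} treats the skein relation.

\section{Hall algebras}\label{hallsec}

\subsection{Hall algebras of triangulated categories}
Let $\T$ be an essentially small, split-closed, $\FF$-linear triangulated
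category in which each $\Ext^*(X,Y)=\bigoplus_n\Hom(X,Y[n])$ is finite
dimensional. Such a category is Krull--Schmidt: every object is a finite sum
of indecomposables, uniquely up to order and isomorphism
\cite[\S4]{Kra15}. Set
\[
\inp{X,Y}=\sum_{n\in\ZZ}(-1)^n\dim\Ext^n(X,Y),\qquad
\{X,Y\}=\prod_{n<0}|\Ext^{n}(X,Y)|^{(-1)^n},
\]
and let $\inp{X,Y}_{\leq0}$ be the part of the first sum with $n\leq0$. Let
$\Hom(X,L)_Y$ be the set of maps $X\to L$ with cone isomorphic to $Y$.

\begin{defn}
The {\em derived Hall algebra} $\DHa(\T)$ is the $K$-vector space with basis
the isomorphism classes $[X]$ of objects and with product
\[
[X][Y]=q^{\inp{Y,X}}\sum_{[L]}F^L_{X,Y}[L],\qquad
F^L_{X,Y}=\frac{|\Hom(X,L)_Y|}{|\Aut(X)|}\cdot\frac{\{X,L\}}{\{X,X\}}.
\]
\end{defn}

This product is associative with unit $[0]$ \cite{Toe06,XX08}. The shift
$[1]$ induces an automorphism $\s$. By definition,
\begin{equation}\label{support}
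[L]\text{ occurs in }[X][Y]\iff
\text{there is a triangle }X\to L\to Y\to X[1].
\end{equation}
In particular, $[X][Y]$ is a nonzero multiple of $[X\oplus Y]$ when
$\Ext^1(Y,X)=0$.

\subsection{Products of exceptional objects}
An object $X$ is {\em exceptional} when $\Ext^*(X,X)=\FF\cdot1_X$; it is then
indecomposable. A pair $(X,Y)$ of exceptional objects will be called
{\em linked} when $\Ext^*(X,Y)=0$ and $\Ext^*(Y,X)$ is one-dimensional and
lies in degree $1$. We write $\widehat X=-[X]$ and
\[
r(n)=\begin{cases}(-1)^n& n\geq0,\\ (-1)^{n+1}& n<0.\end{cases}
\]

\begin{lemma}\label{halllem}
Let $X$ and $Y$ be exceptional.
\begin{enumerate}
\item $[\widehat X,\s^k\widehat X]_{q^{2(-1)^k}}=\delta_{k,1}\,q^{-1}/(q^2-1)$
for $k\geq1$.
\item If $\Ext^*(X,Y)=\Ext^*(Y,X)=0$ then
$\widehat X\widehat Y=[X\oplus Y]=\widehat Y\widehat X$.
\item If $(X,Y)$ is linked and $X\to L\to Y\to X[1]$ is a non-split triangle,
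then $L$ is exceptional, $\Hom(L,Y)\neq0$, and
\[
[\s^n\widehat Y,\widehat X]_{q^{r(n)}}=\delta_{n,0}\,\widehat L
\quad\text{for all } n\in\ZZ.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U\not\cong V$ be exceptional. A map $(\lambda,g):U\to U\oplus V$ has
cone $V$ if $\lambda\neq0$, and its cone has $U$ as a summand if $\lambda=0$.
Hence $F^{U\oplus V}_{U,V}=|\Hom(U,V)|\{U,V\}$, and the coefficient of
$[U\oplus V]$ in $[U][V]$ is
\[
q^{\inp{V,U}+2\inp{U,V}_{\leq0}}.
\]
There is no other term if $\Ext^1(V,U)=0$, and at most one other term if
$\dim\Ext^1(V,U)=1$. This proves (2).

For (1), put $V=X[k]$ and $p=(-1)^k$. Since $F^0_{X,X[1]}=1/(q^2-1)$,
\[
[X][V]=q^{3p}[X\oplus V]+\delta_{k,1}\frac{q^{-1}}{q^2-1},\qquad
[V][X]=q^{p}[X\oplus V].
\]

For (3), the connecting map $\Ext^*(X,X)\to\Ext^{*+1}(Y,X)$ is bijective, so
$\Ext^*(L,X)=0$. Therefore $\Ext^*(L,L)\cong\Ext^*(L,Y)\cong\Ext^*(Y,Y)=\FF$.
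Likewise $\Ext^*(X,L)\cong\Ext^*(X,X)=\FF$. The $q^2-1$ nonzero maps
$X\to L$ have cone $Y$ and the zero map has a decomposable cone, so
$F^L_{X,Y}=1$. With $V=Y[n]$ and $p=(-1)^{n+1}$ we obtain
\[
[X][V]=q^{p}[X\oplus V]+\delta_{n,0}\,q^{-1}[L],\qquad
[V][X]=\begin{cases}[X\oplus V]& n\geq0,\\ q^{2p}[X\oplus V]& n<0.\end{cases}
\]
In both (1) and (3), eliminating $[X\oplus V]$ gives the stated relation.
\end{proof}

\section{Relations in the arc algebra}\label{relsec}
In this section $\f$ is the $K$-algebra defined by the generators and
relations of \S\ref{resultsec}, and $\s$ is its suspension automorphism. We
find a spanning set for $\f$.

\subsection{Two rules for $q$-brackets}\label{rulesec}
Write $x\sim y$ when $xy=q^jyx$ for some $j\in\ZZ$.

\noindent{\em Product rule.} Each monomial of $x=[y_r,\ldots,y_1]_q$ contains
each letter $y_j$ exactly once. So if $zy_j=\lambda_jy_jz$ for all $j$, then
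$zx=\lambda_1\cdots\lambda_r\,xz$. In particular, $z\sim x$ whenever
$z\sim y_j$ for all $j$.

\noindent{\em Rebracketing.} If $uw=wu$ then
$[u,[v,w]_q]_q=[[u,v]_q,w]_q$, as one sees by expanding. Any two bracketings
of a word are related by such moves, so they are equal when all
non-consecutive letters commute.

\subsection{Removing the foliation data}
Set $e_a=E_{a,\inp a}$ for $a\in\ZZ$. Since $\inp{a+m}=\inp a+2$, we have
$e_{a+m}=\s^2e_a$. Take $i=a$ in (R2). Apply $\s^{\inp{a+1}-1}$ to the first
two relations, with $k=n+1$, and apply $\s^{\inp{a+1}}$ to the third. They
become
\begin{gather}
[\s^ne_{a+1},e_a]_{q^{r(n)}}=0\quad\text{for } n\neq0,\label{adj}\\
\s e_a=[e_{a+m-1},\ldots,e_{a+1}]_q.\label{conv}
\end{gather}
Every generator has the form $e_a$ or $\s e_a$, so by \eqref{conv} the
elements $e_a$ generate $\f$.

By (R1), (R3) and \eqref{adj}, any two generators satisfy $x\sim y$, except
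perhaps for the pairs $\{x,\s x\}$ and $\{\s^ne_a,\s^ne_{a+1}\}$. The symbols
$\s^ne_a$ and $e_j$ denote the same generator only when $n=2t$ and $j=a+tm$
for some $t$. Therefore
\begin{align}
e_j&\sim e_l&&\text{if } |j-l|\neq1,\label{even}\\
e_j&\sim\s^{-1}e_l&&\text{if } j\not\equiv l\pmod m.\label{odd}
\end{align}

\subsection{Chords}

\begin{defn}
A {\em chord} is a pair of integers $(a,b)$ with $a<b<a+m$. It determines the
element
\[
x_{a,b}=[e_{b-1},\ldots,e_{a}]_q\in\f.
\]
An {\em ordered monomial} is a product $x_{a_1,b_1}\cdots x_{a_s,b_s}$,
$s\geq0$, with $(a_1,b_1)\geq\cdots\geq(a_s,b_s)$ in the lexicographic order.
\end{defn}

One should picture $(a,b)$ as the arc which separates $E_a,\ldots,E_{b-1}$
from $E_b,\ldots,E_{a+m-1}$. The next lemma says that either side can be used
to compute it.

\begin{lemma}\label{twosides}
For every chord, $\s x_{a,b}=x_{b,a+m}$.
\end{lemma}

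\begin{proof}
We induct on $b$. The case $b=a+1$ is \eqref{conv}. Suppose that the claim
holds for $(a,b)$ and that $b+1<a+m$. Put $e=e_b$, $e'=\s e_b$ and
$y=x_{b+1,a+m}$. Rebracketing gives $x_{b,a+m}=[y,e]_q$. We have
$e_{b+1}e'=qe'e_{b+1}$ by \eqref{adj} with $n=-1$, and $e'$ commutes with the
other letters of $y$ by (R3). So $ye'=qe'y$, and
\begin{align*}
\s x_{a,b+1}=[e',[y,e]_q]_q&=e'ye-q\,e'ey-q\,yee'+q^2\,eye'\\
&=q^3[e,e']_{q^{-2}}\,y-q\,y\,[e,e']_{q^{-2}}.
\end{align*}
This equals $y$, because $[e,e']_{q^{-2}}=1/(q^3-q)$ by (R1).
\end{proof}

\begin{lemma}\label{skewlem}
If $j\geq a$ and $j\neq b$ then $e_j\sim x_{a,b}$.
\end{lemma}

\begin{proof}
If $j>b$, apply \eqref{even} to the letters of $x_{a,b}$. If $a\leq j<b$,
apply \eqref{odd} to the letters of $x_{a,b}=\s^{-1}x_{b,a+m}$.
\end{proof}

\begin{prop}\label{spanprop}
The ordered monomials span $\f$.
\end{prop}

\begin{proof}
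Let $P_a$ be the unital subalgebra generated by the $x_{a,b}$ with $a$ fixed.
By Lemma \ref{skewlem} and the product rule, $x_{a,b'}\sim x_{a,b}$ for
$b'<b$. So $P_a$ is spanned by the ordered monomials in these elements.

Let $j>a$. We claim that $x_{a,b}\,e_j\in Ke_jx_{a,b}+P_a$. For $j\neq b$
this is Lemma \ref{skewlem}. For $j=b<a+m-1$ it is the definition
$x_{a,b+1}=[e_b,x_{a,b}]_q$. For $j=b=a+m-1$ it is (R1), since then
$x_{a,b}=\s^{-1}e_b$ by Lemma \ref{twosides}. Applying the claim repeatedly
gives
\[
P_a\,e_j\subset e_jP_a+P_a\quad\text{for } j>a.
\]

Fix $N$. Let $B_a$ be the unital subalgebra generated by $e_a,\ldots,e_N$,
with $B_{N+1}=K$. The subspace $B_{a+1}P_a$ contains $1$. It is stable under
right multiplication by $e_a\in P_a$ and, by the last display, by
$e_{a+1},\ldots,e_N$. Hence $B_a\subset B_{a+1}P_a$, and by induction
$B_a\subset P_NP_{N-1}\cdots P_a$. The right-hand side is spanned by ordered
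monomials, and each element of $\f$ lies in $B_a$ for some $a$ and $N$.
\end{proof}

\section{The Fukaya category of the disk}\label{fuksec}
We recall the definition from \cite[\S3.3]{HKK17}. The strictly unital
$A_\infty$-category $\F(D^2,\Lambda_m)$ has objects $E_i$, $i\in\ZZ/m$. Its
morphisms have a basis consisting of the identities and one boundary path for
each marked interval. We number the arcs so that these paths are
\[
\alpha_i:E_{i+1}\to E_i,\qquad |\alpha_i|=h(i).
\]
Apart from composition with identities, the only nonzero operation is
$\mu_m$, which takes $m$ consecutive boundary paths to an identity.

From now on $\T=D^\pi\F(D^2,\Lambda_m)$ is the split-closure of the homotopy
category of twisted complexes. It is generated by the $E_i$ under shifts,
cones and summands. So its $\Ext^*$-spaces are finite dimensional, and
Section \ref{hallsec} applies.

Set $S_a=E_a[\inp a]$ for $a\in\ZZ$. Then $S_{a+m}=S_a[2]$, and
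$\alpha_a:S_{a+1}\to S_a$ has degree $1$. Thus
\begin{equation}\label{exttable}
\Ext^*(S_j,S_l)=
\begin{cases}
\FF\text{ in degree }2t& \text{if } j=l+tm,\\
\FF\text{ in degree }2t+1& \text{if } j=l+1+tm,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
In particular, $(S_a,S_{a+1})$ is linked, and $\Hom(S_j,S_l)=0$ for
$j\neq l$.

For a chord $(a,b)$, let $M_{a,b}$ be the twisted complex
\[
S_{b-1}\xrightarrow{\alpha_{b-2}}S_{b-2}\to\cdots
\xrightarrow{\alpha_a}S_a.
\]
It has fewer than $m$ arrows, so the Maurer--Cartan equation holds trivially.
The value of $\mu_m$ enters only through the isomorphism
\begin{equation}\label{polygon}
M_{a+1,a+m}\cong S_a[1]
\end{equation}
of \cite[\S3.3]{HKK17}. The isomorphism and its inverse are given, up to
sign, by the two boundary paths which are missing from the complex.

\begin{lemma}\label{objlem}
For every chord, $M_{a,b}$ is exceptional, $\Hom(M_{a,b},S_{b-1})\neq0$, and
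$\widehat M_{a,b}=[\widehat S_{b-1},\ldots,\widehat S_a]_q$ in $\DHa(\T)$.
\end{lemma}

\begin{proof}
This is clear for $b=a+1$. Assume it for $(a,b)$, where $b+1<a+m$, and
consider the triangle
\[
M_{a,b}\to M_{a,b+1}\to S_b\xrightarrow{w}M_{a,b}[1].
\]
Each term $S_j$ of $M_{a,b}$ has $1\leq b-j\leq m-2$. By \eqref{exttable}
and long exact sequences, $\Ext^*(M_{a,b},S_b)=0$, and the projection
$M_{a,b}\to S_{b-1}$ induces an isomorphism
$\Ext^*(S_b,M_{a,b})\cong\Ext^*(S_b,S_{b-1})$. It takes $w$ to
$\pm\alpha_{b-1}\neq0$. So $(M_{a,b},S_b)$ is linked and the triangle is not
split. Lemma \ref{halllem}(3) with $n=0$ gives the claim for $(a,b+1)$.
\end{proof}

\section{The Hall algebra of the disk}

\subsection{The isomorphism theorem}\label{isosec}

\begin{thm}\label{mainthm}
The assignment $E_{i,n}\mapsto\s^n\widehat E_i$ determines an isomorphism
\[
\kappa:\f\xrightarrow{\ \sim\ }\DHa(D^\pi\F(D^2,\Lambda_m)).
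\]
Moreover, the ordered monomials form a basis of $\f$.
\end{thm}

\begin{proof}
{\it Step 1: $\kappa$ is a homomorphism.} The assignment commutes with $\s$
and sends $e_a$ to $\widehat S_a$. Relations (R1), (R3) and \eqref{adj} are
parts (1), (2) and (3) of Lemma \ref{halllem}. Relation \eqref{conv} follows
from Lemma \ref{objlem} and \eqref{polygon}.

Lemma \ref{objlem} also shows that $\kappa(x_{a,b})=\widehat M_{a,b}$. So
applying $\kappa$ to Lemma \ref{twosides} gives
\begin{equation}\label{shift}
M_{a,b}[1]\cong M_{b,a+m},\quad\text{and hence}\quad
M_{a,b}[-1]\cong M_{b-m,a}.
\end{equation}

\noindent{\it Step 2: $\kappa$ is injective.} Since $\Hom(S_j,S_l)=0$ for
$j\neq l$, we have $\Hom(M_{a,b},M_{c,d})=0$ whenever $b\leq c$. This has two
consequences.

First, by Lemma \ref{objlem}, $b-1$ is the largest $j$ with
$\Hom(M_{a,b},S_j)\neq0$. In the same way, $a$ can be read off from
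$M_{a,b}[-1]\cong M_{b-m,a}$. So the indecomposable objects $M_{a,b}$ are
pairwise non-isomorphic.

Second,
\[
\Ext^1(M_{a,b},M_{c,d})\cong\Hom(M_{b-m,a},M_{c,d})=0
\quad\text{when } a\leq c.
\]
By \eqref{support}, every ordered monomial therefore satisfies
\begin{equation}\label{pbw}
\kappa(x_{a_1,b_1}\cdots x_{a_s,b_s})\in
K^\times\cdot[M_{a_1,b_1}\oplus\cdots\oplus M_{a_s,b_s}].
\end{equation}
By the Krull--Schmidt theorem, different ordered monomials give different
basis vectors. The ordered monomials span $\f$ by Proposition
\ref{spanprop}. So they form a basis, and $\kappa$ is injective.

\noindent{\it Step 3: $\kappa$ is surjective.} Let $\mathcal C$ be the class
of objects isomorphic to finite sums of the $M_{a,b}$. By \eqref{pbw}, the
image of $\kappa$ is the span of the $[X]$ with $X\in\mathcal C$. Suppose
that $X\to L\to Y\to X[1]$ is a triangle with $X,Y\in\mathcal C$. Then
$[X][Y]$ lies in the image and $[L]$ occurs in it by \eqref{support}, so
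$L\in\mathcal C$. The class $\mathcal C$ is also closed under shifts by
\eqref{shift}, and under summands by the Krull--Schmidt theorem. It contains
the $E_i$, so it contains every object of $\T$.
\end{proof}

\begin{rmk}\label{convrmk}
Our normalizations differ from those of \cite{CS20} in two ways, and neither
changes the presentation.

There the boundary paths run from $E_i$ to $E_{i+1}$ and the suspension of
arcs is $[-1]$; see \cite[\S2.1.2]{CS19}. We have reversed both, since this
is the choice for which (R1)--(R3) hold as written with To\"en's product and
$q^2=|\FF|$. The arcs of any graded disk can be numbered in this way.

Also, \cite{CS20} sends an arc to its class, without a sign. For even $m$,
negating all of the generators is an automorphism of $\f$, so the sign in
$\kappa$ can be dropped. For odd $m$ it is needed, because by Lemma
\ref{objlem} the classes $[S_a]$ satisfy \eqref{conv} only up to the factor
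$(-1)^m$.
\end{rmk}

\subsection{Gluing}\label{gluesec}
A full arc system $A$ cuts the disk into polygons, and $D^\pi\F(D^2,A)$ is
equivalent to $\T$ \cite[\S3.3]{HKK17}. The corners of a polygon lie on
distinct marked intervals, so its sides span a full subcategory of the kind
described in Section \ref{fuksec}. There are no morphisms between arcs which
share no marked interval.

Let $\mathbf n(A)$ be the algebra generated by the suspensions of the arcs in
$A$, subject to (R1)--(R3) for each polygon and to the rule that arcs commute
when they share no marked interval. By Step 1 above and Lemma
\ref{halllem}(2), the assignment $X\mapsto\widehat X$ defines a homomorphism
$\kappa_A:\mathbf n(A)\to\DHa(\T)$. The next statement is the presentation
obtained by gluing in \cite[\S\S5.3--5.5]{CS20}.

\begin{thm}\label{gluethm}
For every full arc system $A$ on the disk, $\kappa_A$ is an isomorphism.
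\end{thm}

\begin{proof}
We induct on the number of internal arcs, starting from Theorem
\ref{mainthm}. Let $C$ be an internal arc between polygons $P$ and $P'$, and
put $A'=A\setminus\{C\}$. It is enough to show that (R2) for the polygon
$P\cup P'$ holds in $\mathbf n(A)$. The other relations of $\mathbf n(A')$
hold there by definition, so we then have a homomorphism
$\mathbf n(A')\to\mathbf n(A)$. It is surjective by the convolution relation
for $C$ in $P$, and its composite with $\kappa_A$ is the isomorphism
$\kappa_{A'}$. Hence $\kappa_A$ is an isomorphism.

\noindent{\it Adjacent commutativity.} The only new case is that of graded
sides $X$ of $P$ and $Y$ of $P'$, other than $C$, which meet at an end of
$C$. Write $X$ in terms of the other sides of $P$, as a bracket by
\eqref{conv} and as a twisted complex by \eqref{polygon}. One term is a
suspension $C'$ of $C$, and no other term shares a marked interval with $Y$.
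So $\Ext^*(X,Y)\cong\Ext^*(C',Y)$ and $\Ext^*(Y,X)\cong\Ext^*(Y,C')$.
Relation \eqref{adj} for two graded sides depends only on the direction and
the degree $n+1$ of the morphism between them. So the relation required of
$X$ and $Y$ is the one which $C'$ and $Y$ satisfy in $P'$. The product rule
transfers it from $C'$ to $X$.

\noindent{\it Convolution.} Let $X$ be a graded side of $P\cup P'$, say a
side of $P$. In its convolution relation for $P$, replace the suspension $C'$
of $C$ by the bracket which equals it in $P'$. After rebracketing, this
writes $X$ as a bracket of the other sides of $P\cup P'$ in cyclic order.

It remains to check the gradings. A letter $Z$ next to $C'$ shares a marked
interval with only one of the new letters, namely its new neighbor. As above,
this neighbor has the same $\Ext$-groups with $Z$ as $C'$ does. So
consecutive letters are still linked, and our bracket is the one which
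\eqref{conv} for $P\cup P'$ assigns to $\s^nX$ for some $n$. Applying
$\kappa_A$ gives $X\cong X[n]$, so $n=0$.
\end{proof}

\section{The HOMFLY-PT skein relation}\label{skeinsec}
Crossing chords have not been needed so far. Lemma \ref{twosides} also gives
their commutator, and with it the skein relation of \cite[\S6]{CS20}.

\subsection{A local calculation}

\begin{lemma}\label{locallem}
If $m=4$ and $n\geq0$ then
$[x_{0,2},\s^nx_{1,3}]_1=\delta_{n,0}(q-q^{-1})\,e_1x_{0,3}$.
\end{lemma}

\begin{proof}
Put $x=x_{0,2}$, $u=\s^ne_1$, $w=\s^ne_2$, $z=\delta_{n,0}\,x_{0,3}$ and
$\lambda=q^{(-1)^n}$. The two expressions $x=\s^{-1}[e_3,e_2]_q$ and
$x=[e_1,e_0]_q$ give, respectively,
\[
xu=\lambda ux\qquad\text{and}\qquad wx=\lambda xw+z.
\]
Also $z$ commutes with $u$, since $x_{0,3}=\s^{-1}e_3$. Hence
$wux=xwu+\lambda^{-1}uz$ and $uwx=xuw+uz$. The lemma follows because
$\s^nx_{1,3}=wu-q\,uw$.
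\end{proof}

\subsection{The relation on a surface}
Let $S$ be a compact graded marked surface with nonempty boundary and with a
marked interval on every boundary component. Its category $D^\pi\F(S,A)$ has
finite dimensional $\Ext^*$-spaces and does not depend on the full arc system
$A$ \cite[\S3]{HKK17}.

\begin{thm}
Let $X$ and $Y$ be graded arcs in $S$ which end on four distinct marked
intervals and cross exactly once, at $p$. Then $\Ext^*(Y,X)$ is
one-dimensional. If its degree $d$ is at least $1$, then
\[
[X][Y]-[Y][X]=\delta_{d,1}\,(q-q^{-1})\,[X\#_pY].
\]
Here, for $d=1$, the object $X\#_pY$ is the middle term of the non-split
triangle $X\to X\#_pY\to Y\to X[1]$. It is the sum of the two arcs of a
resolution of the crossing.
\end{thm}

\begin{proof}
A neighborhood of $X\cup Y$ is a quadrilateral with diagonals $X$ and $Y$.
Choose $A$ to contain its sides. Its corners lie on distinct marked
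intervals, so the sides span a full subcategory $\F(D^2,\Lambda_4)$. By
\eqref{support}, the Hall algebra of this disk is a subalgebra of the Hall
algebra of $S$.

Each diagonal forms a triangle with two sides. By \eqref{polygon} for these
triangles, we may assume after a common suspension that $X=M_{0,2}$ and
$Y=M_{1,3}[n]$. The pair $(X,S_2)$ is linked, and $\Ext^*(S_1,X)=0$ because
$X\cong M_{2,4}[-1]$. So $\Ext^*(Y,X)$ is one-dimensional, of degree
$d=n+1$.

Now apply $\kappa$ to Lemma \ref{locallem}. By Lemma \ref{halllem}(2),
$\kappa(e_1x_{0,3})=[S_1\oplus S_3[-1]]$, the class of a pair of opposite
sides. When $n=0$, the product $[Y][X]$ is a multiple of $[X\oplus Y]$ by
\eqref{pbw}. So $[S_1\oplus S_3[-1]]$ occurs in $[X][Y]$, and by
\eqref{support} it is the class of $X\#_pY$.
\end{proof}

\end{document}
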